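# The sharp approximation rate of sampling norms on Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well an empirical norm on $n$ points controls the $L^2$ norm over the unit ball of a reproducing kernel Hilbert space. For every kernel of finite trace, we construct equally weighted points that satisfy an explicit bound depending only on the eigenvalues. For every summable sequence of eigenvalues, we show that the number of points used is asymptotically optimal, including the leading constant, even if weights are allowed. For example, with eigenvalues $k^{-2}$, the worst case requires asymptotically exactly $\pi$ times as many samples as Fourier coefficients.

## 1. Introduction

Let $\mathbb P$ be a probability measure on a set $\mathcal X$. Let $\mathcal H\subset L^2(\mathbb P)$ be a Hilbert space with unit ball $B_{\mathcal H}$, kernel eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$ and eigenfunctions $\psi_k$. A linear operator $\Phi:\mathcal H\to\mathbb R^n$ induces the semi-norm $\|f\|_\Phi=\|\Phi f\|_2$. Its quality as a substitute for the $L^2$ norm is measured by
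$$
R_\Phi(\varepsilon):=\sup\big\{\|f\|_{L^2}^2 : f\in B_{\mathcal H},\ \|f\|_\Phi\le\varepsilon\big\}.
$$
The main theorem of Amini and Wainwright [1] bounds this quantity through the matrices $\Psi=(\langle\Phi\psi_j,\Phi\psi_k\rangle)_{j,k}$ and $\Sigma=\operatorname{diag}(\sigma_k)$. Its explicit form is
$$
R_\Phi(\varepsilon)\le \frac{1-\sigma_{p+1}/\sigma_1}{\lambda_{\min}(\Psi_p)}\Big(\varepsilon+\sqrt{\lambda_{\max}\big(\Sigma_{\tilde p}^{1/2}\Psi_{\tilde p}\Sigma_{\tilde p}^{1/2}\big)}\Big)^2+\sigma_{p+1},\tag{1}
$$
where the subscripts $p$ and $\tilde p$ select the indices $k\le p$ and $k>p$. For sampling operators, they estimate these blocks when the eigenfunctions are periodic or uniformly bounded.

For one prescribed $\Phi$, an exact dual formula for $R_\Phi$ goes back to Melkman and Micchelli [15]. Neither that formula nor (1) says what $n$ samples can achieve. We determine the best bound that holds for all eigenfunctions.

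Most later work concerns $\varepsilon=0$, where the infimum of $\sqrt{R_\Phi(0)}$ over $n$ sample points is the sampling number $g_n$. Krieg and Ullrich [12] found its worst-case order up to logarithms, and Dolbeault, Krieg and Ullrich [9] removed the logarithms. Lower bounds matching up to constants, in both the error and the number of points, appear in [11, 13]. The best general estimate we know is due to Chkifa, Dolbeault, Krieg and Ullrich [7]. With $\tau_p:=\sum_{k>p}\sigma_k$, it reads
$$
g_n\le\Big(1+\frac1{1-\sqrt{(p-1)/n}}\Big)\Big(\sqrt{\sigma_{p+1}}+\sqrt{\tau_{p+1}/n}\Big),\qquad 1\le p\le n.\tag{2}
$$

We close the remaining constant-factor gap in the number of points, for $\varepsilon>0$ as well as $\varepsilon=0$. Fix any summable spectrum and $\gamma\in[0,1)$. As $r\to0$, the worst-case number of points needed for $R_\Phi(\gamma r)\le r^2$ is
$$
\frac{1+o(1)}{(1-\gamma)^2}\;\inf_{\lambda>0}\Big(1+\frac{\lambda}{r^2}\Big)\sum_{k=1}^\infty\frac{\sigma_k}{\sigma_k+\lambda}.
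$$
For $\sigma_k=k^{-2}$, optimizing (2) gives roughly $g_n\le 15/n$. We obtain $g_n\le(\pi+o(1))/n$ and show that $\pi$ cannot be lowered.

Section 2 fixes the setting. Section 3 states the two theorems and works out examples. Sections 4 and 5 prove the upper and lower bounds, with two lemmas on Gaussian matrices deferred to the appendices.

**Notation.** We write $[N]=\{1,\dots,N\}$ and $t_+=\max\{t,0\}$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\preceq$ is the semidefinite order. We set $\|v\|_\sigma^2=\sum_k v_k^2/\sigma_k$ and, for a probability vector $\omega$, $\|y\|_\omega^2=\sum_i\omega_iy_i^2$. A Gaussian matrix has independent $N(0,1)$ entries.

## 2. Background

### 2.1 Hilbert spaces

A *spectrum* is a summable sequence $\sigma_1\ge\sigma_2\ge\dots>0$. Without summability, sampling numbers can decay arbitrarily slowly [11].

A *system* is a probability space $(\mathcal X,\mathbb P)$ with real orthonormal functions $\psi_k$ such that
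$$\varphi(x):=(\sqrt{\sigma_k}\,\psi_k(x))_{k\ge1}\in\ell_2\quad\text{for every }x.$$
This condition automatically holds almost everywhere. The space $\mathcal H$ consists of the functions $f(x)=\langle\alpha,\varphi(x)\rangle$ with $\alpha\in\ell_2$, and
$$
\|f\|_{\mathcal H}=\|\alpha\|_2,\qquad \|f\|_{L^2}^2=\langle\alpha,\Sigma\alpha\rangle,\qquad \int\varphi\varphi^T\,d\mathbb P=\Sigma .
$$

Let $\mathcal N(\lambda)=\sum_k\sigma_k/(\sigma_k+\lambda)$ be the effective dimension familiar from kernel regression and quadrature (see [2]). Define
$$
d(r):=\inf_{\lambda>0}\,(1+\lambda/r^2)\,\mathcal N(\lambda).
$$
The function $r^2d(r)$ is nondecreasing, and
$$
\sum_k\min\{\sigma_k,r^2\}\le r^2d(r)\le2\sum_k\min\{\sigma_k,r^2\}.\tag{3}
$$
For the lower bound, $(r^2+\lambda)\sigma_k/(\sigma_k+\lambda)$ is a convex combination of $r^2$ and $\sigma_k$. For the upper bound, take $\lambda=r^2$. In particular, $d(r)\to\infty$ and $r^2d(r)\to0$ as $r\to0$. Optimizing over $\lambda$ after using $\mathcal N(\lambda)\le p+\tau_p/\lambda$ also gives
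$$
\sqrt{d(r)}\le\sqrt p+\sqrt{\tau_p}/r,\qquad p\ge0.\tag{4}
$$

### 2.2 Sampling operators

A *weighted sampling operator* on $n$ points has $\|f\|_\Phi^2=\sum_{i\le n}\omega_if(x_i)^2$ for some probability vector $\omega$. Points may repeat. We write $\mathbb S_x$ for the equal-weight case $\omega_i=1/n$.

Let $n_{\mathcal H}(r,\varepsilon)$ be the least $n$ for which some $x\in\mathcal X^n$ satisfies $R_{\mathbb S_x}(\varepsilon)\le r^2$. The worst-case quantities for a spectrum are
$$
n^*(r,\varepsilon):=\sup_{\text{systems}}n_{\mathcal H}(r,\varepsilon),\qquad R_n^*(\varepsilon):=\sup_{\text{systems}}\ \inf_{x\in\mathcal X^n}R_{\mathbb S_x}(\varepsilon).
$$

## 3. Main results and some consequences

### 3.1 Matching upper and lower bounds

**Theorem 1.** *For every system and all $\lambda,u>0$, there are points $x_1,x_2,\dots$ such that, for all $n\ge1$ and $f\in\mathcal H$,*
$$
\Big(\frac{n+1}{\mathcal N(\lambda)+u}-1\Big)\|f\|_{L^2}^2\le\frac1u\sum_{i=1}^nf(x_i)^2+\lambda\|f\|_{\mathcal H}^2.\tag{5}
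$$
*Moreover, if $\varepsilon\ge0$ and $r>0$ satisfy*
$$
\varepsilon\sqrt n<r\big(\sqrt{n+1}-\sqrt{d(r)}\big),\tag{6}
$$
*then $R_{\mathbb S_x}(\varepsilon)\le r^2$ for some $x\in\mathcal X^n$. In particular, $n^*(r,\gamma r)\le\lceil d(r)/(1-\gamma)^2\rceil$ for $0\le\gamma<1$.*

**Theorem 2.** *Fix a spectrum, $\gamma\in[0,1)$ and $c\in(0,1)$. For every sufficiently small $r$ there is a system, with compact domain and continuous kernel, in which*
$$R_\Phi(\gamma r)>r^2$$
*for every weighted sampling operator $\Phi$ on at most $c\,d(r)/(1-\gamma)^2$ points. Consequently,*
$$
\lim_{r\to0}\frac{n^*(r,\gamma r)}{d(r)}=\frac1{(1-\gamma)^2}.\tag{7}
$$
*There is also a single system with $\limsup_{r\to0}n_{\mathcal H}(r,\gamma r)/d(r)=(1-\gamma)^{-2}$.*

Inserting (4) into (6) gives a direct counterpart of (1).

**Corollary 1.** *For every spectrum, every $\varepsilon\ge0$ and all integers $0\le p\le n$,*
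$$
R_n^*(\varepsilon)\le\bigg(\frac{\varepsilon\sqrt n+\sqrt{\tau_p}}{\sqrt{n+1}-\sqrt p}\bigg)^2 .
$$

**Remark (a).** In Corollary 1, the two matrix quantities in (1) are replaced by explicit numbers, and the additive term $\sigma_{p+1}$ disappears. No assumption is made on the eigenfunctions.

The points may depend on $\varepsilon$, but one design serves all $\varepsilon$ at the cost of constants. Choose $\lambda_n$ with $\mathcal N(\lambda_n)=n/4$ and take $u=n/4$ in (5). Then $R_{\mathbb S_x}(\varepsilon)\le4\varepsilon^2+\lambda_n$ for every $\varepsilon\ge0$.

**Remark (b).** By Cauchy–Schwarz, $r\sqrt{d(r)}$ bounds the Gaussian width of $\{f\in B_{\mathcal H}:\|f\|_{L^2}\le r\}$. Thus (6) has the form of Gordon's inequality [10] for $n$ Gaussian measurements. Well-chosen point evaluations attain this guarantee in every system.

**Remark (c).** Theorem 1 uses the lower barrier of Batson, Spielman and Srivastava [3]. That barrier is known to give equal-weight bounds in finite dimensions [6, 7], and [7] uses a trace-weighted potential for an infinite-dimensional *upper* barrier. We run a single trace-weighted lower barrier on the whole space, which avoids the loss from splitting at an index $p$. For finite $\mathcal X$ and $\varepsilon=0$, a closely related bound, in terms of a root of a polynomial determined by the spectrum, is proved in [5].

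Marcus, Spielman and Srivastava [14] observed that Gaussian matrices and large deviations show the sharpness of restricted invertibility bounds. Theorem 2 develops this idea for arbitrary ellipsoids and weights.

### 3.2 Some illustrative examples

#### 3.2.1 Polynomial decay

**Corollary 2.** *Let $\sigma_k=k^{-\alpha}L(k)$ be a spectrum, with $\alpha>1$ and $L$ slowly varying. Put*
$$D_\alpha=\frac{\pi}{\sin(\pi/\alpha)}(\alpha-1)^{1/\alpha-1}.$$
*For $z\ge0$, let $y_z\ge D_\alpha^{\alpha/2}$ be the solution of $y-\sqrt{D_\alpha}\,y^{1-1/\alpha}=z$. Then $R_n^*(z\sqrt{\sigma_n})/\sigma_n\to y_z^2$. In particular,*
$$
\lim_{n\to\infty}\frac{R_n^*(0)}{\sigma_{n+1}}=\frac{(\pi/\sin(\pi/\alpha))^\alpha}{(\alpha-1)^{\alpha-1}}.
$$

*Proof.* Potter's bounds and dominated convergence give
$$
\frac{\mathcal N(t\sigma_n)}n\to\int_0^\infty\frac{ds}{1+ts^\alpha}=\frac{\pi/\alpha}{\sin(\pi/\alpha)}\,t^{-1/\alpha}.
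$$
The function $\mathcal N(\lambda)$ decreases and $\lambda\mathcal N(\lambda)$ increases. Hence the convergence is locally uniform in $t$, and the infimum defining $d(y\sqrt{\sigma_n})$ can be restricted to a fixed compact range of $t$. Minimizing gives $d(y\sqrt{\sigma_n})/n\to D_\alpha y^{-2/\alpha}$.

Now take $r=y\sqrt{\sigma_n}$. Theorem 1 applies when $y>y_z$. Theorem 2 applies, with $\gamma=z/y$, when $z<y<y_z$. ∎

The minimum of $R_\Phi(0)$ over all linear $\Phi:\mathcal H\to\mathbb R^n$ is $\sigma_{n+1}$, attained by Fourier truncation. Thus $D_\alpha$ is the exact worst-case oversampling factor, and $D_2=\pi$.

#### 3.2.2 Barely summable decay

Let $\sigma_k=L(k)/k$ be a spectrum with $L$ slowly varying. Then
$$R_n^*(0)=(1+o(1))\,\tau_n/n .$$
Indeed, by Karamata's theorem, $\tau_n$ is slowly varying and $n\sigma_n=o(\tau_n)$. The upper bound follows from Corollary 1 with $p=\lfloor\delta n\rfloor$, letting $\delta\to0$ after $n\to\infty$. For the lower bound, take $r^2=c\tau_n/n$ with $c<1$. Then (3) gives $n\le c\,d(r)$ for large $n$, and Theorem 2 applies.

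#### 3.2.3 Exponential decay

Let $\sigma_k=\exp(-ak^\beta)$ with $a,\beta>0$, and let $m(r)=\#\{k:\sigma_k>r^2\}$. Bounds (3) and (4), with $p=\lceil(1+\delta)m(r)\rceil$ and $\delta$ arbitrarily small, give $d(r)\sim m(r)$. Hence $n^*(r,\gamma r)\sim m(r)/(1-\gamma)^2$.

## 4. Proof of Theorem 1

Write $\mathcal N=\mathcal N(\lambda)$ and $\delta=1/(\mathcal N+u)$. Call a positive, bounded, boundedly invertible operator $A$ on $\ell_2$ *admissible* if $\operatorname{tr}(\Sigma A^{-1})\le\mathcal N$. An admissible operator satisfies $\Sigma\preceq\mathcal NA$. The operator $A_0=\Sigma+\lambda I$ is admissible.

**Lemma 1.** *If $A$ is admissible, then so is $A-\delta\Sigma+u^{-1}\varphi(x)\varphi(x)^T$ for some $x\in\mathcal X$.*

*Proof.* The operator $B=A-\delta\Sigma\succeq(1-\delta\mathcal N)A$ is positive and boundedly invertible. Let $\mu_j$ be the eigenvalues of $A^{-1/2}\Sigma A^{-1/2}$, so that $\sum\mu_j\le\mathcal N$. Put $\nu_j=\mu_j/(1-\delta\mu_j)$. Then $\operatorname{tr}(\Sigma B^{-1})=\sum\nu_j$ and $\operatorname{tr}((\Sigma B^{-1})^2)=\sum\nu_j^2$. Passing from $A$ to $B$ increases the trace by
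$$
\Delta=\sum_j(\nu_j-\mu_j)=\delta\sum_j\mu_j\nu_j .
$$
By the Sherman–Morrison formula, adding $u^{-1}\varphi\varphi^T$ then decreases it by
$$\frac{\varphi^TB^{-1}\Sigma B^{-1}\varphi}{u+\varphi^TB^{-1}\varphi}.$$
The numerator and denominator have $\mathbb P$-means $\sum\nu_j^2$ and $u+\sum\nu_j$. Some $x$ therefore gives a decrease of at least $\Delta$, provided $\sum\nu_j^2\ge\Delta(u+\sum\nu_j)$.

This inequality holds because $u+\sum\nu_j\le\delta^{-1}+\Delta$ and
$$
\sum_j\nu_j^2-\frac\Delta\delta=\delta\sum_j\mu_j\nu_j^2\ge\delta^2\Big(\sum_j\mu_j\Big)\Big(\sum_j\mu_j\nu_j^2\Big)\ge\Delta^2 .
$$
Here we used $\delta\sum\mu_j\le1$ and then Cauchy–Schwarz. ∎

Iterating the lemma from $A_0$ produces points such that, for every $n$,
$$
\Sigma+\lambda I-n\delta\Sigma+\frac1u\sum_{i\le n}\varphi(x_i)\varphi(x_i)^T\succeq\Sigma/\mathcal N\succeq\delta\Sigma .
$$
This is (5).

Under (6), choose $\lambda$ so that $D=(1+\lambda/r^2)\mathcal N$ satisfies $\varepsilon\sqrt n<r(\sqrt{n+1}-\sqrt D)$. Take $u=\mathcal N\big(\sqrt{(n+1)/D}-1\big)>0$. If $f\in B_{\mathcal H}$ and $\|f\|_{L^2}\ge r$, then $\|f\|_{\mathcal H}^2\le\|f\|_{L^2}^2/r^2$, and (5) yields
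$$
\sum_{i\le n}f(x_i)^2\ge u\Big(\frac{n+1}{\mathcal N+u}-\frac D{\mathcal N}\Big)\|f\|_{L^2}^2=\big(\sqrt{n+1}-\sqrt D\big)^2\|f\|_{L^2}^2>n\varepsilon^2 .
$$
Hence $R_{\mathbb S_x}(\varepsilon)\le r^2$. Finally, (6) holds for $\varepsilon=\gamma r$ whenever $n\ge d(r)/(1-\gamma)^2$. ∎

## 5. Proof of Theorem 2

We use the large eigenvalues to build a Gaussian kernel on $O(n)$ cells. The small eigenvalues supply a diagonal kernel, which lets us shrink a function at the sample points at a controlled cost. The Gaussian part relies on the following lemma, proved in Appendix B.

**Lemma 2.** *Consider a sequence of problems with $n\to\infty$. Each consists of integers $p,N$ with $\max\{n,p\}\le N=O(n)$, numbers $\sigma_1\ge\dots\ge\sigma_p>0$, and a unit vector $\theta\in\mathbb R_+^p$. Suppose that*
$$
\|\theta\|_\infty\to0,\qquad\|\theta\|_1/\sqrt n\to\kappa\in(0,\infty),\qquad\|\theta\|_\sigma\to h<\infty .
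$$
*Fix $\eta>0$. With probability tending to one, an $N\times p$ Gaussian matrix $G$ has the following property. For any two probability vectors $\omega,\omega'$ on $[N]$ supported in a common set of $n$ indices, some unit vector $v$ satisfies*
$$
\|v\|_\sigma\le h+\eta,\qquad\max\{\|Gv\|_\omega,\|Gv\|_{\omega'}\}\le(1-\kappa+\eta)_+ .\tag{8}
$$

### 5.1 A hard kernel on a finite set

**Proposition 1.** *Fix a spectrum, $K\in(0,2]$ and $\eta\in(0,1/10)$. For all small $r$, there is a finite probability space with an orthonormal basis $\psi_1,\dots,\psi_m$ having the following property. For every weighted sampling operator $\Phi$ on at most $n=\lceil d(r)/K^2\rceil$ points, some $f$ in their span satisfies*
$$
\|f\|_{\mathcal H}\le1,\qquad\|f\|_{L^2}\ge(1-C\eta)r,\qquad\|f\|_\Phi\le(1-K+7\eta)_+\,r .
$$
*Here $C$ is an absolute constant.*

*Proof.* It suffices to show that every sequence $r\to0$ has a subsequence along which the claim eventually holds.

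**Step 1: the extremal profile.** Let $a_k=\sigma_k/(\sigma_k+\lambda)$ and $\theta=a/\|a\|_2$. As $\lambda\to0$, we have $\|a\|_2\to\infty$. Thus $\|\theta\|_\infty\to0$, and hence $\|\theta\|_\sigma\to\infty$. By continuity, for small $r$ we can choose $\lambda\in(0,1)$ with $\|\theta\|_\sigma=1/r$, and this $\lambda$ tends to zero with $r$.

Since $a_k=a_k^2(1+\lambda/\sigma_k)$, we have $\|\theta\|_1^2=(1+\lambda/r^2)\mathcal N(\lambda)$. Cauchy–Schwarz gives $\|\theta\|_1^2\le(1+\lambda'/r^2)\mathcal N(\lambda')$ for every $\lambda'>0$. Therefore $\|\theta\|_1^2=d(r)$.

For the rest of the proof, replace $\sigma$ by $\sigma/r^2$. Then $\sigma_1\to\infty$ and
$$
\|\theta\|_2=\|\theta\|_\sigma=1,\qquad\|\theta\|_\infty\to0,\qquad\|\theta\|_1\le2\sqrt n,\qquad\|\theta\|_1/\sqrt n\to K .
$$
Also, $\theta_k$ is nonincreasing and $\theta_k/\sigma_k$ is nondecreasing.

**Step 2: separating scales.** Consider the disjoint bands $\{k:\eta^3t<\sqrt n\,\theta_k\le t\}$, where $t=\eta^{3i}$ and $1\le i\le\lceil2/\eta\rceil$. On one of them, $\theta$ has $\ell_1$ mass at most $\eta\sqrt n$. Pass to a subsequence on which this $t$ is constant, and put
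$$
p=\#\{k:\sqrt n\,\theta_k>t\},\qquad p'=\#\{k:\sqrt n\,\theta_k>\eta^3t\},\qquad N=\lceil2n/(t\eta^2)\rceil .
$$
Then $p\le2n/t$, so $\max\{n,p\}\le\eta^2N$. Also $\sum_{k>p}\theta_k^2\le2t\le\eta$, so $p\ge1$. Monotonicity of $\theta_k/\sigma_k$ gives $\sigma_{p'+1}\le\eta^3\sigma_p$.

The $N$ coordinates following $p'$ have $\ell_1$ mass at most $3\eta\sqrt n$. Choose $L\ge1$ so that the mass beyond $p'+(L+1)N$ is at most $\eta\sqrt n$. Define
$$
\mathcal I=\{k:p'+N<k\le p'+(L+1)N\},\qquad\nu_n=n^{-1/2}\sum_{k\in\mathcal I}\theta_k\le2 .
$$
Let $\bar\theta$ be $(\theta_1,\dots,\theta_p)$ normalized to unit length. Along a further subsequence, $\|\bar\theta\|_1/\sqrt n\to\kappa$, $\|\bar\theta\|_\sigma\to h$, $\nu_n\to\nu$ and $\sum_{\mathcal I}\theta_k^2/\sigma_k\to h_1^2$. These limits satisfy
$$
\kappa+\nu\ge K-5\eta,\qquad h^2+h_1^2\le(1-\eta)^{-1}.\tag{9}
$$

**Step 3: the kernel.** If $\kappa>0$, apply Lemma 2 to $\bar\theta$. Since $p\le\eta^2N$, the standard bounds on Gaussian singular values [8] allow us also to require that all singular values of $G/\sqrt N$ lie in $[1-2\eta,1+2\eta]$.

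If $\kappa=0$, let $G$ have first column all ones and other columns zero, and take $v=e_1$. Then $\|v\|_\sigma\to0$.

In both cases $\|G\|\le(1+2\eta)\sqrt N$, and each pair $\omega,\omega'$ as in Lemma 2 admits a vector $v$ satisfying (8) and $\|Gv\|_2\ge(1-2\eta)\sqrt N$.

Put $s_l=\sigma_{p'+lN}$ for $l\in[L]$, and $\Lambda=N\sum_ls_l$. Then $\Lambda\ge\sum_{\mathcal I}\sigma_k$, so Cauchy–Schwarz gives
$$
n\nu_n^2/\Lambda\le\sum_{k\in\mathcal I}\theta_k^2/\sigma_k .\tag{10}
$$
On $\mathcal X=[N]\times[L]$, with $\mathbb P\{(i,l)\}=s_l/\Lambda$, define
$$
\mathbb K\big((i,l),(i',l')\big)=\sum_{k\le p}\sigma_kG_{ik}G_{i'k}+\Lambda\,\mathbf 1\{(i,l)=(i',l')\}.
$$
The first coordinate is uniform under $\mathbb P$. The integral operator of the first term therefore has rank at most $p$, and its $k$th eigenvalue is at most $(1+2\eta)^2\sigma_k$. The operator of the second term has eigenvalues $s_l$, each with multiplicity $N$, so its $k$th eigenvalue is at most $\sigma_{p'+k}$.

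Let $\mu_k>0$ be the eigenvalues of the sum. Weyl's inequalities give $\mu_k\le(1+2\eta)^2\sigma_k+\sigma_{p'+1}$ for $k\le p$, and $\mu_{p+k}\le\sigma_{p'+k}$ for $k\ge1$. Hence $\mu_k\le(1+5\eta)\sigma_k$ for all $k\le NL$.

Take $\psi_1,\dots,\psi_{NL}$ to be the corresponding eigenfunctions, and assign them the eigenvalues $\sigma_k$. The resulting squared $\mathcal H$ norm is at most $1+5\eta$ times the squared reproducing kernel norm of $\mathbb K$. Thus any function of the form $f(i,l)=(Gv)_i+e(i,l)$ satisfies
$$
\|f\|_{\mathcal H}^2\le(1+5\eta)\Big(\|v\|_\sigma^2+\Lambda^{-1}\sum_{x\in\mathcal X}e(x)^2\Big).\tag{11}
$$

**Step 4: the test function.** Let $\Phi$ use the points $x_1,\dots,x_n$, adding points of zero weight if necessary. Let $\omega$ be the image of its weights under the projection $\mathcal X\to[N]$, and let $\omega'$ be the image of the equal weights. Take the corresponding $v$, and set $f_0(i,l)=(Gv)_i$.

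Put $b=(1-\kappa+\eta)_+$ and $z=\min\{1,\nu_n/b\}$, with $z=1$ if $b=0$. Let $e=-zf_0$ at the sample points and $e=0$ elsewhere, and set $f=f_0+e$.

The bound for $\omega$ in (8), together with (9), gives for large $n$
$$
\|f\|_\Phi\le(1-z)b=(b-\nu_n)_+\le(1-K+7\eta)_+ .
$$
The bound for $\omega'$ gives $\sum_xe(x)^2\le nz^2b^2\le n\nu_n^2$. By (8)–(11), it follows that $\|f\|_{\mathcal H}\le1+C'\eta$ for an absolute constant $C'$.

Every atom has probability at most $1/N$, so $\|e\|_{L^2}^2\le4n/N\le4\eta^2$. Since $\|f_0\|_{L^2}\ge1-2\eta$, we get $\|f\|_{L^2}\ge1-4\eta$. For the original spectrum, $rf/(1+C'\eta)$ is the required function. ∎

### 5.2 Completing the proof

Choose $K\le2$ with $1-\gamma<K<(1-\gamma)/\sqrt c$. Apply Proposition 1 at $r'=r/(1-2C\eta)$. Recall that $d(r')\ge(r/r')^2d(r)$. For sufficiently small $\eta$, we therefore have
$$
\frac{d(r')}{K^2}\ge\frac{c\,d(r)}{(1-\gamma)^2},\qquad(1-C\eta)r'>r,\qquad(1-K+7\eta)_+\,r'\le\gamma r .
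$$
The last inequality also holds for $\gamma=0$, since then $K>1$.

To obtain an infinite system, take the product of the finite space with $\{\pm1\}^{\mathbb N}$ and use the independent signs as the remaining $\psi_k$. The domain is compact and the kernel is continuous. This proves the first assertion, and (7) follows from Theorem 1.

For the last assertion, we first note that deleting finitely many eigenvalues changes $d(r)$ only by a factor $1+o(1)$. Indeed, the new effective dimension satisfies $\mathcal N'(\lambda)/\mathcal N(\lambda)\to1$ as $\lambda\to0$. Values $\lambda\ge\lambda_0$, for fixed $\lambda_0>0$, are eventually irrelevant, because they contribute at least $\lambda_0\mathcal N'(\lambda_0)/r^2$ while $r^2d(r)\to0$.

Take $c_i\uparrow1$. Successively apply the finite construction, with constant $c_i$, to the eigenvalues not yet used. At stage $i$, choose $r_i<1/i$ so small that the construction applies and the remaining spectrum has $d$-value at least $c_i\,d(r_i)$. This produces finite spaces $\mathcal X_i$, each using a finite block of the spectrum.

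On $\prod_i(\mathcal X_i\times\{\pm1\})$, multiply the functions of block $i$ by the $i$th sign. The resulting functions are orthonormal. After discarding the null set where $\varphi(x)\notin\ell_2$, they form a system. Every design projects to a design in $\mathcal X_i$, and the common sign changes none of the norms of a function from block $i$. Hence $n_{\mathcal H}(r_i,\gamma r_i)>c_i^2\,d(r_i)/(1-\gamma)^2$ for all $i$. ∎

## 6. Conclusion

The function $d(r)$ determines, with leading constant, how many samples are needed in the worst case to control the $L^2$ norm on a Hilbert ball with a given spectrum. Equal weights suffice. For regularly varying spectra, this also gives the exact asymptotic constant in the error.

The upper bound holds for every $n$, whereas the lower bound is asymptotic and concerns the worst system. Particular spaces may need fewer points. We have not determined lower-order terms in (7), which would be needed to identify the constant in $R_n^*(0)$ under exponential decay.

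## Appendix A. Many small directions of a Gaussian matrix

The next lemma uses a weighted version of Gaussian bidiagonalization [16], analyzed by successive conditioning as in [4].

**Lemma 3.** *Under the hypotheses of Lemma 2, fix an integer $j\ge1$ and $\delta>0$. With probability tending to one, an $n\times p$ Gaussian matrix $Z$ admits a $p\times j$ matrix $V$ with orthonormal columns such that*
$$
\|\Sigma^{-1/2}V\|\le h+\delta,\qquad\|ZV\|\le\big((1-\kappa)_++\delta\big)\sqrt n .
$$

*Proof.* Let $\zeta=\|\theta\|_\infty$. At most $O(1/\zeta)$ coordinates satisfy $\theta_k^2/\sigma_k>\zeta$. Setting them to zero changes $\|\theta\|_2^2$ by $O(\zeta)$ and $\|\theta\|_1$ by $O(1)$. After renormalizing, we may thus assume $\max_k\theta_k^2/\sigma_k\to0$ and $\limsup\|\theta\|_\sigma\le h$.

Adding rows can only increase $\|ZV\|$. We therefore enlarge $Z$ to $m=\lceil n\max\{1,\kappa^2\}\rceil$ rows, so that $\|\theta\|_1/\sqrt m\to\kappa':=\min\{\kappa,1\}$.

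Let $\Theta=\operatorname{diag}(\theta)$, and let $\xi_0,\xi_1',\xi_2',\dots$ be standard Gaussian vectors in $\mathbb R^p$, independent of each other and of $Z$. For a fixed number of steps $i=1,2,\dots$, define:

- $v_i$ by orthonormalizing $\Theta\xi_{i-1}$ against $v_1,\dots,v_{i-1}$;
- $u_i$ by orthonormalizing $Zv_i$ against $u_1,\dots,u_{i-1}$, and $\chi_i=\langle u_i,Zv_i\rangle$;
- $\xi_i=(I-P_i)Z^Tu_i+P_i\xi_i'$.

Here $P_i$ projects onto the span of $v_1,\dots,v_i$. Let $Q_i$ project onto the span of $u_1,\dots,u_i$.

Conditionally on the variables $\xi_a,u_a,\chi_a$ with $a\le i$, the block $(I-Q_i)Z(I-P_i)$ is Gaussian on the two complementary subspaces. This follows by induction: step $i$ reveals one column of the previous block, in the already determined direction $v_i$, and then one row of what remains, in direction $u_i$. Consequently the $\xi_i$ are independent standard Gaussian vectors, and $\chi_i^2$ is chi-squared with $m-i+1$ degrees of freedom. Since the size of the support of $\theta$ tends to infinity, the construction is almost surely well defined for large $n$.

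Chebyshev's inequality gives
$$
\begin{aligned}
\langle\Theta\xi_a,\Theta\xi_{a'}\rangle&=\mathbf 1_{a=a'}+o_P(1),\\
\langle\Theta\xi_a,\Sigma^{-1}\Theta\xi_{a'}\rangle&=\|\theta\|_\sigma^2\,\mathbf 1_{a=a'}+o_P(1),\\
m^{-1/2}\langle\xi_a,\Theta\xi_{a'}\rangle&=\kappa'\,\mathbf 1_{a=a'}+o_P(1),
\end{aligned}
$$
because the variances are at most $2\sum\theta_k^4$, $2\sum\theta_k^4/\sigma_k^2$ and $2/m$, respectively.

The first relation shows that $v_i=\Theta\xi_{i-1}+\sum_{a<i}o_P(1)\,\Theta\xi_a$. The second then shows that all unit vectors in the span of the $v_i$ have $\sigma$-norm at most $h+o_P(1)$. Finally, $Zv_i$ lies in the span of $u_1,\dots,u_i$, and $\langle u_a,Zv_i\rangle=\langle\xi_a,v_i\rangle$ for $a<i$. The third relation therefore gives, in Euclidean norm,
$$
m^{-1/2}Zv_i=u_i+\kappa'u_{i-1}+o_P(1),\qquad i\ge2 .
$$

For a fixed integer $\ell$, take as columns of $V$ the orthonormal vectors
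$$
\ell^{-1/2}\sum_{i=1}^{\ell}(-1)^iv_{s(\ell+1)+i+1},\qquad s=0,\dots,j-1 .
$$
Up to $o_P(1)$, their images under $m^{-1/2}Z$ involve disjoint sets of the $u_i$ and have squared norms at most $(1-\kappa')^2+2/\ell$. Choosing $\ell$ large proves the lemma. ∎

## Appendix B. Proof of Lemma 2

We must pass from one Gaussian matrix to all weighted row selections of $G$, and obtain exact vanishing when $\kappa>1$. Fix a small $\delta>0$. Constants $C$ in this appendix depend only on $\kappa$, $h$ and $\sup N/n$, and not on $\delta$.

**Step 1: discretizing the weights.** Let $S$ be a common support of size $n$. For $i\in S$, round $n\omega_i$ and $n\omega_i'$ up to multiples $w_i,w_i'$ of $\delta$. Each rounded vector has sum at most $(1+\delta)n$. There are at most $2^{n+s}$ nonnegative integer vectors of length $n$ with sum at most $s$, and at most $2^N$ sets $S$. The number of *patterns* $(S,w,w')$ is therefore at most $e^{Mn}$, with $M$ independent of $n$.

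To each pattern we attach an integer $T\ge1$ and a set $J\subset S$ on which $Gv$ will vanish.

- If $\kappa>1$, take $T=T_0=1$ and $J=S$.
- If $\kappa\le1$, let $J_T=\{i:\max(w_i,w_i')>T\}$. We have $\sum_{T\ge1}|J_T|\le4n$. Since the harmonic series diverges, some $T\le T_0(\delta)$ satisfies $|J_T|\le\delta^2n/T$. Take this $T$ and $J=J_T$.

Let $\Omega,\Omega'$ be the diagonal matrices with entries $w_i,w_i'$ on $S\setminus J$ and zeros on $J$. Their norms are at most $T$.

Put $q=\lfloor\beta n\rfloor$, where $\beta=(1+\kappa^2)/2$ if $\kappa>1$ and $\beta=\kappa^2/2$ otherwise. Since $\beta<\kappa^2$ and $\|\theta\|_1^2\le p$, we have $q\le p$ for large $n$. The inequality $\|\theta\|_1\le\sqrt q+\sqrt{p\sigma_q}\,\|\theta\|_\sigma$ shows that $\sigma_q\ge1/C$. For small $\delta$, we also have $\sqrt q-\sqrt{|J|}\ge\sqrt n/C$.

**Step 2: a typical matrix.** Fix an integer $j>4MT_0/\delta^2$. For a given pattern, let $\mathcal A$ be the set of matrices $Z\in\mathbb R^{S\times p}$ with the following properties:

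1. $\|Z\|\le C\sqrt n$.
2. If $J\ne\emptyset$, the block $Z_{J,[q]}$ has a right inverse of norm at most $C/\sqrt n$.
3. Some $p\times j$ matrix $V$ with orthonormal columns satisfies
$$
\|\Sigma^{-1/2}V\|\le h+\delta,\qquad\|Z_JV\|\le C\delta\sqrt{n/T},
$$
$$
\max\{\|\Omega^{1/2}ZV\|,\|\Omega'^{1/2}ZV\|\}\le\big((1-\kappa)_++C\delta\big)\sqrt n .
$$

We claim that $\mathcal A$ has Gaussian measure at least $1/2$ for large $n$, uniformly over patterns. Properties 1 and 2 hold with probability tending to one by the singular value bounds in [8]. If $\kappa>1$, property 3 follows directly from Lemma 3.

If $\kappa\le1$, write $Z=OZ_0$, with $Z_0$ Gaussian and $O$ an independent Haar orthogonal matrix. Condition on $Z_0$ and take $V$ from Lemma 3. Then $ZV$ has the law of $UB$, where $U$ is a uniformly distributed $n\times j$ orthonormal frame and $\|B\|=\|Z_0V\|$.

Write $U=\Gamma(\Gamma^T\Gamma)^{-1/2}$ with $\Gamma$ Gaussian. Chebyshev's inequality gives
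$$
U^TDU=n^{-1}\operatorname{tr}(D)\,I_j+o_P(1)
$$
for any deterministic diagonal $D$ with entries in $[0,T_0]$, with error bounds independent of $D$. Applying this to $\Omega$, $\Omega'$ and the coordinate projection onto $J$ proves property 3.

**Step 3: all patterns at once.** By Gaussian isoperimetry, the row submatrix $G_S$ is at Frobenius distance at least $2\sqrt{Mn}$ from $\mathcal A$ with probability at most $e^{-2Mn}$. Thus, with probability at least $1-e^{-Mn}$, every pattern admits a decomposition
$$G_S=Z+E,\qquad Z\in\mathcal A,\qquad\|E\|_F^2\le4Mn.$$
Split the singular values of $E$ at $\delta\sqrt{n/T_0}$. This gives $E=E_1+E_2$, where
$$\operatorname{rank}E_1\le4MT_0/\delta^2<j,\qquad\|E_2\|\le\delta\sqrt{n/T_0}.$$
For small $\delta$, the matrix $Z'=Z+E_2$ still has properties 1–3, with the same $V$ and a larger $C$.

Let $W$ be the right inverse of $Z'_{J,[q]}$ from property 2, padded with zero rows. For $y\in\mathbb R^j$, define
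$$v(y)=Vy-WZ'_JVy,$$
omitting the correction if $J=\emptyset$. Then $Z'_Jv(y)=0$. Since $v(y)$ is linear in $y$ and $\operatorname{rank}E_1<j$, some unit vector $y$ satisfies $E_1v(y)=0$. For $v=v(y)$ we then have $G_Sv=Z'v$.

The correction $v-Vy$ is supported on $[q]$ and has norm at most $C\delta/\sqrt T$. Using $\sigma_q\ge1/C$, we obtain
$$\|v\|_2\ge1-C\delta,\qquad\|v\|_\sigma\le h+C\delta.$$
If $\kappa>1$, then $G_Sv=0$. If $\kappa\le1$, the bounds $\|\Omega\|\le T$ and $\|Z'\|\le C\sqrt n$ give
$$
\|Gv\|_\omega\le n^{-1/2}\|\Omega^{1/2}Z'v\|_2\le1-\kappa+C\delta,
$$
and the same holds for $\omega'$. Normalizing $v$ and taking $\delta$ small in terms of $\eta$ proves (8). ∎
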